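\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\UMD}{\operatorname{UMD}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wt}{\widetilde}
\newcommand{\mc}{\mathcal}
\newcommand{\nrm}[1]{\lVert #1\rVert}
\newcommand{\av}[1]{\langle #1\rangle}

\title[A short proof of rescaled extrapolation]
{A short proof of rescaled extrapolation for vector-valued functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
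We give an elementary proof of the extrapolation theorem of Amenta, Lorist and
Veraar for Banach function spaces with a $\UMD$ concavification. The proof
starts from the martingale definition of $\UMD$. It quotes neither the lattice
maximal theorem of Bourgain and Rubio de Francia nor its weighted extension:
the maximal estimate it needs is derived from a one-line pathwise inequality.
\end{abstract}

\keywords{extrapolation, Muckenhoupt weights, UMD, Banach function spaces,
lattice maximal operator, martingale transforms}
\subjclass[2020]{Primary: 42B25; Secondary: 46E30, 60G42}

\maketitle

\section{Introduction}

Weighted estimates for a scalar operator control many of its vector-valued
extensions. Rubio de Francia \cite[Theorem 5]{RdF86} showed that estimates for
all Muckenhoupt weights imply estimates with values in every $\UMD$ Banach
function space. Amenta, Lorist and Veraar \cite{ALV19} found the corresponding
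result for operators that are bounded only above some exponent $p_0$, and
applied it to variational Carleson operators and to Littlewood--Paley
inequalities for arbitrary intervals.

In this paper we give a short proof of their theorem
\cite[Theorem 1.1 and Corollary 3.6]{ALV19}. We write $\Sigma$ for simple
functions and $L^0$ for measurable functions.

\begin{thm}[Amenta--Lorist--Veraar]\label{thm:main}
Let $p_0\in(0,\infty)$, and let $T\colon\Sigma(\RR^d)\to L^0(\RR^d)$ be a map with
\begin{equation}\label{eq:lip}
 |Tf-Tg|\le |T(f-g)|,\qquad f,g\in\Sigma(\RR^d).
\end{equation}
Suppose that $T$ is bounded on $L^p(w)$ whenever $p>p_0$ and $w\in A_{p/p_0}$,
with norm at most $\phi_p([w]_{A_{p/p_0}})$ for a nondecreasing function
$\phi_p$. Let $X$ be a Banach function space whose concavification $X^{p_0}$ is
a $\UMD$ Banach space, and suppose that
\[
 \wt Tf(\cdot,\omega):=T(f(\cdot,\omega))
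\]
defines a strongly measurable $X$-valued function for each
$f\in\Sigma(\RR^d;X)$. Then, for all $p\in(p_0,\infty)$ and $w\in A_{p/p_0}$,
the map $\wt T$ has a bounded extension to $L^p(w;X)$, with norm at most a
nondecreasing function of $[w]_{A_{p/p_0}}$.
\end{thm}

We also prove the more general version for pairs of functions
\cite[Theorem 3.2]{ALV19}, with an explicit bound (Theorem \ref{thm:pairs}).

The original proof has three layers. The first is the theorem of Bourgain
\cite{Bou84} and Rubio de Francia \cite{RdF86} that the lattice maximal operator
is bounded on $L^p(X)$ when $X$ is $\UMD$. The second is the extension of that
theorem to $A_p$ weights, obtained by vector-valued Calder\'on--Zygmund theory
in \cite{GMT93} and by sparse domination in \cite{HL19}. These two results are
quoted in \cite{ALV19} and applied to an auxiliary space $X(\ell^q)$. The third
layer is a minimax argument which produces Muckenhoupt weights.

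The third layer has since been simplified. Lorist and Nieraeth \cite{LN19} use
an iteration algorithm, and the method of extrapolation in Banach function
spaces \cite{CMP11,Nie23} reduces this layer to a few lines once the first two
are granted. The approach of \cite{LN22} assumes sparse domination of $T$ and
also rests on the first layer. Kalton, Lorist and Weis \cite[Section 2.4]{KLW23}
take another route: they derive an extension theorem, and the first layer, from
a factorisation theorem in their theory of Euclidean structures.

We simplify the first two layers, which contain most of the difficulty. Given
real numbers $f_0,\dots,f_N$, put $f_{-1}=t_{-1}=0$ and
\[
 t_n:=t_{n-1}-\sgn(t_{n-1})(f_n-f_{n-1}),\qquad\text{where }\sgn 0:=1 .
\]
Then $f_n+|t_n|$ is nondecreasing, so $\max_n f_n\le f_N+|t_N|$. Thus the
maximum of a martingale is dominated pointwise by its final value and that of
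\emph{one} martingale transform. This gives Doob's inequality in $L^2(X)$ for an
arbitrary underlying measure. Using it for the measures $w\dd x$ and
$w^{-1}\dd x$ bounds the lattice maximal operator on $L^2(w;X)$ for $w\in A_2$,
and no other exponent is needed. The proof uses no stopping times, no
vector-valued Calder\'on--Zygmund theory, no factorisation or minimax theorem,
and no self-improvement of $A_p$ or $\UMD$. The standard facts it does use are
listed in Section \ref{sec:prel}.

The pathwise inequality is a discrete form of Tanaka's formula and of L\'evy's
description of the Brownian maximum \cite[Chapter VI]{RY99}; for other pathwise
proofs of the scalar Doob inequality see \cite{ABPST13}. We are not aware of an
earlier application of it to $\UMD$ lattices. The remaining devices are known.
They are the lattice square function estimate \cite{RdF86}, Lerner's pointwise
bound for the maximal operator \cite{Ler08}, and Rubio de Francia's iteration
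algorithm.

The whole proof is in Section \ref{sec:extrapolation}. Like the proof in
\cite{ALV19}, it uses constants controlled by the Muckenhoupt characteristic and
exceptional sets independent of the weight. The wording of
\cite[Theorems 1.1 and 3.2]{ALV19} can be read without these conventions, and
Appendix \ref{sec:uniform} covers those readings as well.

\subsection*{Notation}
Cubes have sides parallel to the axes, and $\av{f}_Q:=|Q|^{-1}\int_Qf\dd x$.
For a function of $(x,\omega)\in\RR^d\times\Omega$, averages and maximal
operators act in $x$, with $\omega$ fixed. The letter $\phi$ stands for a
nondecreasing function $[1,\infty)\to[1,\infty)$. Constants $c,c_p\ge1$ may
depend on $d$ and may vary between occurrences.

\section{Preliminaries}\label{sec:prel}

\subsection{Banach function spaces}
A \emph{Banach function space} over a $\sigma$-finite\footnote{This is no
restriction in Theorem \ref{thm:main}. The space $X^{p_0}$ is order continuous
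and has a weak unit, so it carries a strictly positive functional
\cite[Section 1.b]{LT79}. Hence $\mu$ has the same null sets as a finite
measure.} measure space $(\Omega,\mu)$ is an ideal $X\subset L^0(\Omega)$ with a
lattice norm, which contains a strictly positive function and has the
\emph{Fatou property}: $0\le \xi_n\uparrow \xi$ implies
$\nrm{\xi_n}_X\uparrow\nrm{\xi}_X$. Here $\nrm{\xi}_X:=\infty$ if $\xi\notin X$.
The K\"othe dual $X'$ is again a Banach function space, and
\begin{equation}\label{eq:dual}
 \nrm{\xi}_X=\sup\Bigl\{\int_\Omega|\xi|\eta\dd\mu:
 \eta\ge0,\ \nrm{\eta}_{X'}\le1\Bigr\},\qquad \xi\in L^0(\Omega).
\end{equation}
For $s>0$ the \emph{concavification} $X^s$ is defined by
$\nrm{\xi}_{X^s}:=\nrm{|\xi|^{1/s}}_X^s$.

We identify a strongly measurable function $\RR^d\to X$ with a jointly
measurable representative on $\RR^d\times\Omega$. Suppose that $X$ is reflexive.
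Then $X$ is order continuous and $X^*=X'$. Moreover, for any weight $u$ the
Bochner space $L^2(u;X)$ is a Banach function space over $\RR^d\times\Omega$.
Its dual is $L^2(u;X')$ with respect to $u\dd x\dd\mu$, or equivalently
$L^2(u^{-1};X')$ with respect to $\mathrm{d}x\dd\mu$. See
\cite[Section 1.b]{LT79}, \cite[Chapter 1]{HNVW16}, and the summaries in
\cite[Section 2.1]{LN22} and \cite[Section 2.1]{Nie23}.

\subsection{Muckenhoupt weights}
A \emph{weight} is a locally integrable function $w\colon\RR^d\to(0,\infty)$.
For $p\in(1,\infty)$ it belongs to $A_p$ if
\[
 [w]_{A_p}:=\sup_Q\,\av{w}_Q\av{w^{1-p'}}_Q^{p-1}<\infty .
\]
Using balls instead of cubes changes this quantity by at most a factor $c_p$.
The maximal operator $Mf(x):=\sup_{Q\ni x}\av{|f|}_Q$ may be computed using
countably many cubes, so it preserves joint measurability. For scalar functions,
Muckenhoupt's theorem in the form given by Buckley \cite{Buc93} shows that $M$
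has norm at most
\begin{equation}\label{eq:buckley}
 c_p[w]_{A_p}^{\max\{1,1/(p-1)\}}
\end{equation}
on $L^p(w)$ and on its K\"othe dual $L^{p'}(w^{1-p'})$.

There are $3^d$ dyadic grids such that each cube $Q$ lies in a cube of one of
these grids of measure at most $6^d|Q|$; see \cite{LerNaz19}. Hence
\begin{equation}\label{eq:grids}
 Mf\le6^d\sum_{\DD}M^{\DD}f ,
\end{equation}
where the sum runs over these grids and $M^{\DD}$ uses only the cubes in $\DD$.

\subsection{\texorpdfstring{The $\UMD$ property}{The UMD property}}
Let $E_0,\dots,E_N$ be the conditional expectations of a $\sigma$-finite
filtration on a measure space. Put $D_0:=E_0$ and $D_n:=E_n-E_{n-1}$ for
$n\ge1$. A Banach space $X$ is $\UMD$ if there is a constant $\beta\ge1$ such that
\begin{equation}\label{eq:umd}
 \Bigl\|\sum_{n=0}^Nr_nD_nf\Bigr\|_{L^2(X)}\le\beta\nrm{f}_{L^2(X)}
\end{equation}
for all such filtrations, all $f\in L^2(X)$ and all constant signs $r_n=\pm1$.
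Since the $D_n$ are self-adjoint, $X^*$ then satisfies \eqref{eq:umd} with the
same $\beta$. Every $\UMD$ space is reflexive. See
\cite[Chapters 4 and 5]{HNVW16} for this fact and for equivalent definitions.

\section{Extrapolation}\label{sec:extrapolation}

We prove the following theorem for pairs of functions. Only the exponent $2p_0$
occurs in its hypothesis.

\begin{thm}\label{thm:pairs}
Let $p_0\in(0,\infty)$, and let $X$ be a Banach function space over
$(\Omega,\mu)$ such that $X^{p_0}$ is a Banach space satisfying \eqref{eq:umd}.
Let $f,g\colon\RR^d\to X$ be nonnegative and strongly measurable. Suppose that,
for almost every $\omega$,
\begin{equation}\label{eq:hyp}
 \nrm{f(\cdot,\omega)}_{L^{2p_0}(v)}\le
 \phi([v]_{A_2})\nrm{g(\cdot,\omega)}_{L^{2p_0}(v)}
 \qquad\text{for all }v\in A_2.
\end{equation}
Then for all $p\in(p_0,\infty)$ and $w\in A_{p/p_0}$,
\begin{equation}\label{eq:concl}
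 \nrm{f}_{L^p(w;X)}\le
 16^{1/p_0}\,\phi\bigl(c_{p/p_0}\,\beta^8[w]_{A_{p/p_0}}^{\gamma}\bigr)
 \nrm{g}_{L^p(w;X)},
\end{equation}
where $\gamma:=4\max\{1,p_0/(p-p_0)\}$.
\end{thm}

We need three lemmas. For a dyadic grid $\DD$ and a weight $u$, let
\[
 M^{\DD}_uf(x):=\sup_{Q\in\DD,\ Q\ni x}\frac{\av{|f|u}_Q}{\av{u}_Q}.
\]
The first lemma is the lattice Doob inequality. In \cite[Section 3]{VY19} this
inequality is deduced from the Bourgain--Rubio de Francia theorem, for which a
bound quadratic in $\beta$ is given in \cite[Section 2.4]{KLW23}. We prove it
directly.

\begin{lem}\label{lem:doob}
Let $X$ be a Banach function space satisfying \eqref{eq:umd}. For every dyadic
grid $\DD$ and every weight $u$, the operator $M_u^{\DD}$ has norm at most
$4\beta^2$ on $L^2(u;X)$.
\end{lem}

\begin{proof}
Let $0\le f\in L^2(u;X)$. Take $N+1$ consecutive generations of $\DD$, let
$E_0,\dots,E_N$ be their conditional expectations with respect to $u\dd x$, and
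put $f_n:=E_nf$. By the Fatou property it suffices to estimate $\max_nf_n$.

Put $f_{-1}=t_{-1}=0$. Pointwise on $\RR^d\times\Omega$, and with $\sgn0:=1$,
define
\[
 \varepsilon_n:=\sgn t_{n-1},\qquad t_n:=t_{n-1}-\varepsilon_nD_nf,
 \qquad 0\le n\le N.
\]
Then $|t_n|\ge\varepsilon_nt_n=|t_{n-1}|-(f_n-f_{n-1})$. So $f_n+|t_n|$ is
nondecreasing in $n$, and therefore
\begin{equation}\label{eq:path}
 \max_{0\le n\le N}f_n\le f_N+|t_N| .
\end{equation}

The signs $\varepsilon_n$ depend on $\omega$, so we estimate $t_N$ through the
square function $Sf:=(\sum_n|D_nf|^2)^{1/2}$. Khintchine's inequality gives
$Sf\le\sqrt3\,\EE|\sum_nr_nD_nf|$ pointwise, where $\EE$ is the average over all
choices of constant signs $r_n$. The triangle inequality and \eqref{eq:umd} yield
\[
 \nrm{Sf}_{L^2(u;X)}\le\sqrt3\,\beta\nrm{f}_{L^2(u;X)},
\]
and the same estimate holds for real-valued $h\in L^2(u;X')$.

We have $\varepsilon_0=1$, and for $n\ge1$ the function
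$\varepsilon_n(\cdot,\omega)$ is constant on the cubes of generation $n-1$.
Hence $\varepsilon_nD_nf=D_n(\varepsilon_nD_nf)$. Write $(\cdot,\cdot)$ for the
pairing with respect to $u\dd x\dd\mu$. By self-adjointness of $D_n$ and the
pointwise Cauchy--Schwarz inequality,
\[
 |(t_N,h)|=\Bigl|\sum_{n=0}^N(\varepsilon_nD_nf,D_nh)\Bigr|
 \le(Sf,Sh)\le3\beta^2\nrm{f}_{L^2(u;X)}\nrm{h}_{L^2(u;X')}.
\]
Thus $\nrm{t_N}_{L^2(u;X)}\le3\beta^2\nrm{f}_{L^2(u;X)}$. Since $E_N$ is a
contraction, the lemma follows from \eqref{eq:path}.
\end{proof}

The bound in Lemma \ref{lem:doob} does not depend on $u$. This lets us apply
Lerner's argument \cite{Ler08}. At the exponent $2$ that argument takes no
powers of the function, so it involves no lattice other than $X$.

\begin{lem}\label{lem:A2}
Let $X$ be a Banach function space satisfying \eqref{eq:umd}, and let
$w\in A_2$. Then $M$ has norm at most $c\beta^4[w]_{A_2}$ on $L^2(w;X)$.
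\end{lem}

\begin{proof}
By \eqref{eq:grids} it suffices to treat $M^{\DD}$ for one grid $\DD$. Let
$f\in L^2(w;X)$, and put $\sigma:=w^{-1}$ and $F:=M^{\DD}_\sigma(fw)$. On each
$Q\in\DD$ we have $\av{|f|}_Q\le\av{\sigma}_QF$. Averaging over $Q$ gives
\[
 \av{|f|}_Q\le\av{\sigma}_Q\av{F}_Q
 \le[w]_{A_2}\frac{\av{(F\sigma)w}_Q}{\av{w}_Q}.
\]
Hence $M^{\DD}f\le[w]_{A_2}M^{\DD}_w(F\sigma)$. Lemma \ref{lem:doob}, first with
$u=w$ and then with $u=\sigma$, gives
\[
 \nrm{M^{\DD}_w(F\sigma)}_{L^2(w;X)}\le4\beta^2\nrm{F}_{L^2(\sigma;X)}
 \le16\beta^4\nrm{fw}_{L^2(\sigma;X)}=16\beta^4\nrm{f}_{L^2(w;X)}.\qedhere
\]
\end{proof}

The last lemma is the usual double Rubio de Francia iteration (see
\cite{CMP11,Nie23}), with $\omega$ carried along as a parameter.

\begin{lem}\label{lem:iteration}
Let $Y$ be a Banach function space over
$(\RR^d\times\Omega,\mathrm{d}x\dd\mu)$ such that $M$ has norm at most $K$ on
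both $Y$ and $Y'$. If $f,g\ge0$ are measurable and satisfy \eqref{eq:hyp} with
$p_0=1$ for almost every $\omega$, then
\[
 \nrm{f}_Y\le4\phi(4K^2)\nrm{g}_Y .
\]
\end{lem}

\begin{proof}
We may assume $g\in Y$. By \eqref{eq:dual} it suffices to show that
\begin{equation}\label{eq:goal}
 \iint fh\dd x\dd\mu\le4\phi(4K^2)\nrm{g}_Y\nrm{h}_{Y'},\qquad 0\le h\in Y'.
\end{equation}
Increasing $g$ preserves \eqref{eq:hyp}. So, after adding strictly positive
functions of arbitrarily small norm, we may assume $g,h>0$. Let
\[
 G:=\sum_{n=0}^\infty\frac{M^ng}{(2K)^n},\qquad
 H:=\sum_{n=0}^\infty\frac{M^nh}{(2K)^n}.
\]
Then $g\le G$, $\nrm{G}_Y\le2\nrm{g}_Y$ and $MG\le2KG$. The same statements hold
for $h$ and $H$ in $Y'$.

Fix $\omega$ outside a null set and omit it from the notation. Then $G$ and $H$
are positive and finite almost everywhere. On any cube $Q$ we have
$1/G\le2K/\av{G}_Q$ and $1/H\le2K/\av{H}_Q$ almost everywhere. Hence $v:=H/G$
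satisfies
\[
 \av{v}_Q\av{v^{-1}}_Q\le
 \frac{2K\av{H}_Q}{\av{G}_Q}\cdot\frac{2K\av{G}_Q}{\av{H}_Q}=4K^2 .
\]
By the Cauchy--Schwarz inequality and \eqref{eq:hyp},
\begin{align*}
 \int fh\dd x\le\nrm{f}_{L^2(v)}\nrm{h}_{L^2(v^{-1})}
 &\le\phi(4K^2)\nrm{G}_{L^2(v)}\nrm{H}_{L^2(v^{-1})}\\
 &=\phi(4K^2)\int GH\dd x .
\end{align*}
Integrating over $\Omega$ and using
$\iint GH\dd x\dd\mu\le\nrm{G}_Y\nrm{H}_{Y'}$ gives \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pairs}]
\textbf{Step 1:} $p_0=1$. Let $u\in A_2$ and $Y:=L^2(u;X)$, so that
$Y'=L^2(u^{-1};X')$. Since $[u^{-1}]_{A_2}=[u]_{A_2}$, Lemma \ref{lem:A2} bounds
$M$ on both spaces by $c\beta^4[u]_{A_2}$. Lemma \ref{lem:iteration} gives
\[
 \nrm{f}_{L^2(u;X)}\le4\phi\bigl(c\beta^8[u]_{A_2}^2\bigr)\nrm{g}_{L^2(u;X)},
 \qquad u\in A_2 .
\]
This says that the scalar functions $\nrm{f(\cdot)}_X$ and $\nrm{g(\cdot)}_X$
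satisfy \eqref{eq:hyp}, with $\phi(s)$ replaced by $4\phi(c\beta^8s^2)$. Apply
Lemma \ref{lem:iteration} to them, with $\Omega$ a single point, $Y=L^p(w)$, and
$K$ given by \eqref{eq:buckley}. The result is \eqref{eq:concl}.

\textbf{Step 2:} arbitrary $p_0$. As in \cite{ALV19}, apply Step 1 to the
functions $f^{p_0}$ and $g^{p_0}$, with the space $X^{p_0}$, the function
$\phi^{p_0}$ and the exponent $p/p_0$. Since
$\nrm{f^{p_0}}_{L^{p/p_0}(w;X^{p_0})}=\nrm{f}_{L^p(w;X)}^{p_0}$, and likewise for
$g$, this gives \eqref{eq:concl}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $g\in\Sigma(\RR^d;X)$, then $g(\cdot,\omega)$ is simple, so the pair
$(|\wt Tg|,|g|)$ satisfies \eqref{eq:hyp} with $\phi=\phi_{2p_0}$. Hence
$\nrm{\wt Tg}_{L^p(w;X)}\le C\nrm{g}_{L^p(w;X)}$, where $C$ is the constant in
\eqref{eq:concl}. For simple $g_1,g_2\in L^p(w;X)$, condition \eqref{eq:lip} gives
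\[
 \nrm{\wt Tg_1-\wt Tg_2}_{L^p(w;X)}\le\nrm{\wt T(g_1-g_2)}_{L^p(w;X)}
 \le C\nrm{g_1-g_2}_{L^p(w;X)}.
\]
Such functions are dense in the complete space $L^p(w;X)$, so $\wt T$ extends by
continuity, with the same bound $C$.
\end{proof}

\begin{rmk}
Theorem \ref{thm:main} with $T=M$ and $p_0=1$ shows that the lattice maximal
operator is bounded on $L^p(w;X)$ for all $p\in(1,\infty)$ and $w\in A_p$. This
is \cite[Theorem 2.8]{ALV19}, the main input of the original proof. Here it is a
consequence.
\end{rmk}

\appendix

\section{Uniformity in the weight}\label{sec:uniform}

Nothing in this appendix is used above. It shows that the two conventions
mentioned in the introduction can be dropped.

The wording of \cite[Theorem 1.1]{ALV19} assumes boundedness for each weight,
with no control of the norms. Such control is automatic. Unlike
\cite[Theorem A.1]{ALV19}, the next result does not assume a bound that depends
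only on the characteristic.

\begin{prop}\label{prop:baire}
Let $\mc F$ be a family of pairs $(f,g)$ of nonnegative measurable functions on
$\RR^d$, where each $g$ is bounded and has bounded support. Let $C(w)$ be the
least constant such that $\nrm{f}_{L^2(w)}\le C(w)\nrm{g}_{L^2(w)}$ on $\mc F$.
If $C$ is finite on $A_2$, then it is bounded on
$\mc A_t:=\{w:[w]_{A_2}\le t\}$ for every $t\ge1$.
\end{prop}

\begin{proof}
The set $\mc A_t$ is closed under reciprocals and positive multiples. It is also
closed under sums, because $w\in\mc A_t$ is equivalent to the linear conditions
\[
 \av{\varphi}_Q^2\av{w}_Q\le t\av{\varphi^2w}_Q
 \qquad\text{for all cubes $Q$ and all bounded }\varphi\ge0 .
\]
(Use the Cauchy--Schwarz inequality in one direction, and
$\varphi=\min\{w^{-1},k\}$ with $k\to\infty$ in the other.)

Identify $\mc A_t$ with a closed subset of $L^1_{\loc}\times L^1_{\loc}$ through
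$w\mapsto(w,w^{-1})$. The sets $\{C\le k\}$ are closed, by Fatou's lemma and the
assumption on $g$. By Baire's theorem there is a $k$ such that $C\le k$ on a
neighbourhood of some $u\in\mc A_t$.

Suppose that $w_n\in\mc A_t$ and $C(w_n)\ge n^2$. Normalise $w_n$ to have
integral $1$ over the unit cube. On any cube $Q$ containing the unit cube, both
$\int_Qw_n$ and $\int_Qw_n^{-1}$ are at least $1$, and hence at most $t|Q|^2$. So
$a_n:=w_n/n$ and $b_n:=w_n^{-1}/n$ tend to $0$ in $L^1_{\loc}$. The weights
\[
 v_n:=\bigl((u+a_n)^{-1}+b_n\bigr)^{-1}\in\mc A_t
\]
tend to $u$ locally in measure, and satisfy $v_n\le u+a_n$ and
$v_n^{-1}\le u^{-1}+b_n$. By uniform integrability, $v_n\to u$ in $\mc A_t$. But
$w_n/(2n)\le v_n\le nw_n$, so
$C(w_n)\le\sqrt2\,nC(v_n)\le\sqrt2\,nk$ for large $n$. This is a contradiction.
\end{proof}

Now let $T$ satisfy \eqref{eq:lip} and be bounded on $L^{2p_0}(v)$ for each
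$v\in A_2$. Apply Proposition \ref{prop:baire} to the pairs
$(|Tg|^{p_0},|g|^{p_0})$, where $g$ is simple with bounded support. This gives a
nondecreasing $\phi$ such that
$\nrm{Tg}_{L^{2p_0}(v)}\le\phi([v]_{A_2})\nrm{g}_{L^{2p_0}(v)}$ for these $g$. The
bound extends to all simple $g\in L^{2p_0}(v)$, because \eqref{eq:lip} gives
$T(g\mathbf 1_{\{|x|\le R\}})\to Tg$ in $L^{2p_0}(v)$ as $R\to\infty$. This is the
only bound used in the proof of Theorem \ref{thm:main}. That theorem therefore
holds without assuming the existence of the functions $\phi_p$.

The second convention concerns null sets. The proof of
\cite[Theorem 3.2]{ALV19}, like ours, applies the hypothesis to a weight
depending on $\omega$, and so uses one exceptional set for all weights. When the
hypothesis holds at every exponent, as it is stated there, this can be avoided.

\begin{prop}\label{prop:null}
In Theorem \ref{thm:pairs}, replace \eqref{eq:hyp} by the assumption that, for
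every $q>p_0$ and $v\in A_{q/p_0}$,
\begin{equation}\label{eq:weakhyp}
 \nrm{f(\cdot,\omega)}_{L^q(v)}\le
 \phi_q([v]_{A_{q/p_0}})\nrm{g(\cdot,\omega)}_{L^q(v)}
\end{equation}
outside a null set that may depend on $q$ and $v$. Then \eqref{eq:concl} holds
with its constant replaced by a nondecreasing function of $[w]_{A_{p/p_0}}$ that
depends only on $d$, $X$, $p$, $p_0$ and the functions $\phi_q$.
\end{prop}

\begin{proof}
By rescaling we may take $p_0=1$. Fix $p$ and $s\ge1$, let $[w]_{A_p}\le s$, and
assume $g\in L^p(w;X)$. It suffices to find a constant that depends on $w$ only
through $s$. Let $K$ be the bound \eqref{eq:buckley} with $s$ in place of
$[w]_{A_p}$.

A $\UMD$ lattice has nontrivial type, so there is a $q>1$ for which $X^q$ has an
equivalent lattice norm \cite[Sections 1.d and 1.f]{LT79}. The iteration in
Lemma \ref{lem:iteration} provides positive scalar functions $G\in L^p(w)$ and
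$H\in L^{p'}(w^{1-p'})$ with $G\ge\nrm{g(\cdot)}_X$, $MG\le2KG$ and $MH\le2KH$.
Estimating $1/G$ and $1/H$ on cubes as before, we see that $u:=G^{1-q}H$ satisfies
\[
 [u]_{A_q}\le(2K)^q,\qquad \int\nrm{g}_X^q\,u\dd x\le\int GH\dd x<\infty .
\]
Thus $g^qu$ is Bochner integrable in $X^q$, and $g(\cdot,\omega)\in L^q(u)$ for
almost every $\omega$.

For each $n\in\NN$ choose a countable $L^1_{\loc}$-dense subset of
$\mc V_n:=\{v\le u:[v]_{A_q}\le n\}$, and discard the exceptional sets of all the
chosen weights. For the remaining $\omega$ with $g(\cdot,\omega)\in L^q(u)$,
Fatou's lemma on the left and dominated convergence on the right give
\eqref{eq:weakhyp} for all $v\in\mc V_n$, with constant $\phi_q(n)$. For
arbitrary $v\in A_q$, the weights $v_k:=\min\{v/k,u\}$ satisfy
\[
 v_k\le u,\qquad [v_k]_{A_q}\le2^{q-1}\max\{[v]_{A_q},(2K)^q\},
 \qquad kv_k\uparrow v .
\]
By monotone convergence, \eqref{eq:weakhyp} holds for all $v\in A_q$ outside a
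single null set, with constant $\phi_q(1+2^{q-1}\max\{[v]_{A_q},(2K)^q\})$.

The scalar extrapolation theorem \cite[Chapter 3]{CMP11} turns an $L^q(v)$
inequality for a pair, valid for all $v\in A_q$ with a constant nondecreasing in
$[v]_{A_q}$, into such an inequality at the exponent $2$. The new nondecreasing
function depends only on the old one, $q$ and $d$. Applying this for each
remaining $\omega$ gives \eqref{eq:hyp}, and Theorem \ref{thm:pairs} completes
the proof.
\end{proof}

\end{document}
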